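\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}
\title[Split quotients of twisted Hopf algebras]{Dual quasi-Hopf algebras are split quotients of twisted Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
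\subjclass[2020]{Primary 16T05; Secondary 18M05}

\begin{abstract}
A dual quasi-bialgebra with a preantipode need not have an antipode. We prove that, over an algebraically closed field, a dual quasi-bialgebra $H$ has an antipode if and only if it is a quotient, split as a coalgebra, of a gauge transform of an ordinary Hopf algebra. One can always take the free Hopf algebra on the coalgebra $H$. Thus the reassociator of every dual quasi-Hopf algebra is the restriction of a coboundary. Under subexponential growth, a preantipode suffices.
\end{abstract}

\keywords{Dual quasi-bialgebras, preantipode, gauge transformation, free Hopf algebra}
\maketitle
\tableofcontents

\pagestyle{headings}

\section{Introduction}

Let $G$ be a group and let $\omega$ be a $3$-cocycle on $G$ with values in $\Bbbk^{\times}$. The free group $\Gamma$ on the set $G$ maps onto $G$ and has no cohomology in degree three. Hence $\omega$ is the restriction to the subset $G\subseteq\Gamma$ of the coboundary of a $2$-cochain on $\Gamma$. We show that this fact persists when $(G,\omega)$ is replaced by an arbitrary dual quasi-Hopf algebra, and that it characterizes the existence of an antipode.

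Quasi-Hopf algebras are due to Drinfeld \cite{Dr}, and their duals to Majid \cite{Ma1}. The simplest examples come from twisting the multiplication of a Hopf algebra $B$ by a gauge transformation $v$. The resulting object $B^{v}$ has the same monoidal category of comodules as $B$, so the theory is of interest because of the examples which are not of this form. Several families of such examples are nevertheless \emph{quotients} of some $B^{v}$. Angiono, Galindo and Pereira \cite{AGP} constructed dual quasi-bialgebras from Hopf algebras by de-equivariantization. Conversely, Angiono and Galindo \cite{AG} and Huang, Liu, Yang and Ye \cite{HLYY} realized as such quotients the finite-dimensional coradically graded pointed dual quasi-Hopf algebras, in characteristic zero, whose group is abelian and whose cocycle becomes trivial on a finite abelian cover. This is how the classification of those objects is reduced to that of Hopf algebras. It is natural to ask which dual quasi-bialgebras can be reached from Hopf algebras in this way.

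A second question concerns antipodes. Ardizzoni and Pavarin \cite{AP} proved that the structure theorem for dual quasi-Hopf bicomodules holds exactly when there is a preantipode. By Schauenburg \cite{Sch-Two}, it also holds exactly when the finite-dimensional comodules have duals. In finite dimension these conditions force an antipode, but in general they do not \cite[Example 4.5.1]{Sch-Ext}. By the reconstruction theorems of Majid and Saracco \cite{Ma1,Sa}, what is missing is a natural identification of the dual of a comodule with its linear dual.

Our main result, Theorem \ref{teo:main}, ties the two questions together. \emph{Over an algebraically closed field, a dual quasi-bialgebra $H$ has an antipode if and only if there are a Hopf algebra $B$, a gauge transformation $v$ and a morphism $B^{v}\rightarrow H$ which has a section as a coalgebra map.} No assumption is made on the dimension, the coradical or the characteristic. Moreover, one may take for $B$ Takeuchi's free Hopf algebra on the coalgebra $H$, which does not depend on the multiplication or the reassociator. The Hopf algebras we construct are in general infinite-dimensional, even when $H$ is finite-dimensional, and we do not decide whether a finite-dimensional $B$ then exists.

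The proof has two steps. In Proposition \ref{pro:lift} we lift to a Hopf algebra any family of comodules whose iterated duals have constant dimension. The tool is a category of words in objects and their duals. Such words underlie the basis of a free Hopf algebra found by Nichols \cite{Ni} and the description of its comodules by Chirvasitu \cite{Ch} and by Raedschelders and Van den Bergh \cite{RV}. For one self-dual object the analogous role is played by the Hopf algebra of a bilinear form \cite{Bi}. In Proposition \ref{pro:extend} we pass from a lifting of the simple comodules to a functorial lifting of all comodules.

As consequences, $B$ can be taken pointed when $H$ is pointed (Corollary \ref{coro:pointed}), and a preantipode yields an antipode when $H$ has subexponential growth (Corollary \ref{coro:growth}). Theorem \ref{teo:nonsplit} treats quotients which are not required to split, and Example \ref{ex:sl3} shows that these need not have an antipode. Finally, Example \ref{ex:group} returns to groups.

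\section{Preliminaries}

This section fixes our conventions and contains two lemmas on functors between categories of comodules.

\begin{notation}
The base field $\Bbbk$ is algebraically closed, of any characteristic. Comodules are left comodules, with coaction $x\mapsto x_{-1}\otimes x_{0}$. We write ${^{C}\M}$ for the category of comodules over a coalgebra $C$ and $\M$ for that of vector spaces. A subscript $f$ selects the finite-dimensional objects. The space underlying a comodule $X$ is $|X|$. Monoidal functors are strong monoidal, and $\ast$ is the convolution product.
\end{notation}

\begin{definition}
A \emph{dual quasi-bialgebra} is a coalgebra $H$ with a coalgebra map $m:H\otimes H\rightarrow H$, a grouplike two-sided unit $1_{H}$ for $m$, and a convolution invertible \emph{reassociator} $\omega:H^{\otimes3}\rightarrow\Bbbk$ such that
\begin{gather*}
m(H\otimes m)\ast\omega=\omega\ast m(m\otimes H),\\
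\omega(H\otimes H\otimes m)\ast\omega(m\otimes H\otimes H)=(\varepsilon\otimes\omega)\ast\omega(H\otimes m\otimes H)\ast(\omega\otimes\varepsilon),
\end{gather*}
and $\omega$ agrees with the counit when one of its arguments is $1_{H}$. A \emph{morphism} is a coalgebra map which preserves the multiplication, the unit and the reassociator.
\end{definition}

\subsection{Duals, preantipodes and antipodes}

Let $H$ be a dual quasi-bialgebra. The category ${^{H}\M}$ is monoidal for the diagonal coaction and the constraint
\begin{equation*}
(x\otimes y)\otimes z\longmapsto\omega^{-1}(x_{-1}\otimes y_{-1}\otimes z_{-1})\,x_{0}\otimes(y_{0}\otimes z_{0}).
\end{equation*}
By Mac Lane's coherence theorem, we omit this constraint when composing colinear maps. Vector spaces are regarded as trivial comodules.

A \emph{dual} of an object $X$ in a monoidal category is an object $X^{\vee}$ with morphisms $\ev:X\otimes X^{\vee}\rightarrow\mathbf{1}$ and $\coev:\mathbf{1}\rightarrow X^{\vee}\otimes X$ such that
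\begin{equation}
(\ev\otimes X)(X\otimes\coev)=\id_{X},\qquad(X^{\vee}\otimes\ev)(\coev\otimes X^{\vee})=\id_{X^{\vee}}.\label{eq:zigzag}
\end{equation}
It gives natural isomorphisms
\begin{equation}
\begin{split}
\Hom(X\otimes Y,Z)&\cong\Hom(Y,X^{\vee}\otimes Z),\\
\Hom(Y\otimes X^{\vee},Z)&\cong\Hom(Y,Z\otimes X).
\end{split}\label{eq:adj}
\end{equation}

\begin{definition}
A \emph{preantipode} \cite{AP} is a linear map $S:H\rightarrow H$ such that, for all $h\in H$,
\begin{gather*}
S(h_{2})_{1}\otimes h_{1}S(h_{2})_{2}=S(h)\otimes1_{H},\qquad S(h_{1})_{1}h_{2}\otimes S(h_{1})_{2}=1_{H}\otimes S(h),\\
\omega(h_{1}\otimes S(h_{2})\otimes h_{3})=\varepsilon(h).
\end{gather*}
An \emph{antipode} is a coalgebra antimorphism $s:H\rightarrow H$ together with $\alpha,\beta\in H^{\ast}$ such that
\begin{equation}
\begin{gathered}
h_{1}\beta(h_{2})s(h_{3})=\beta(h)1_{H},\qquad s(h_{1})\alpha(h_{2})h_{3}=\alpha(h)1_{H},\\
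\omega(h_{1}\otimes\beta(h_{2})s(h_{3})\alpha(h_{4})\otimes h_{5})=\varepsilon(h),\\
\omega^{-1}(s(h_{1})\otimes\alpha(h_{2})h_{3}\beta(h_{4})\otimes s(h_{5}))=\varepsilon(h).
\end{gathered}\label{eq:antipode}
\end{equation}
If an antipode exists, $H$ is a \emph{dual quasi-Hopf algebra}. We do not require $s$ to be bijective.
\end{definition}

\begin{claim}\label{cl:known}
We use the following known facts.
\begin{enumerate}
\item[(a)] $H$ has a preantipode if and only if every object of ${^{H}\M_{f}}$ has a dual; see \cite[Theorem 3.9]{AP} and \cite[Theorem 2.6]{Sch-Two}, or \cite{Sa}. The functor $(-)^{\vee}$ is then exact \cite[Proposition 4.2.9]{EGNO}.
\item[(b)] If $(s,\alpha,\beta)$ is an antipode, then $\beta\ast s\ast\alpha$ is a preantipode \cite[Theorem 3.10]{AP}, and $X^{\vee}$ can be realized on the space $|X|^{\ast}$ \cite{Ma1,Sa}.
\end{enumerate}
\end{claim}

\subsection{Gauge transformations and reconstruction}

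Let $B$ be an ordinary bialgebra. A \emph{gauge transformation} on $B$ is a convolution invertible map $v:B\otimes B\rightarrow\Bbbk$ with $v(1\otimes b)=\varepsilon(b)=v(b\otimes1)$. The coalgebra $B$ becomes a dual quasi-bialgebra $B^{v}$ with multiplication $v\ast m\ast v^{-1}$ and reassociator
\begin{equation*}
\partial v:=(\varepsilon\otimes v)\ast v(B\otimes m)\ast v^{-1}(m\otimes B)\ast(v^{-1}\otimes\varepsilon).
\end{equation*}
If $B$ is a Hopf algebra with antipode $S_{B}$, then $B^{v}$ has the antipode $(S_{B},\alpha_{v},\beta_{v})$, where
\begin{equation*}
\alpha_{v}(b):=v^{-1}(S_{B}(b_{1})\otimes b_{2}),\qquad\beta_{v}(b):=v(b_{1}\otimes S_{B}(b_{2})).
\end{equation*}
This is the dual of Drinfeld's twisting \cite{Dr}. Corestriction along a morphism $\pi:B^{v}\rightarrow H$ is an exact monoidal functor $\pi_{\ast}:{^{B}\M}\rightarrow{^{H}\M}$, with constraint
\begin{equation}
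\begin{gathered}
J:\pi_{\ast}V\otimes\pi_{\ast}V^{\prime}\rightarrow\pi_{\ast}(V\otimes V^{\prime}),\\
J(x\otimes y)=v(x_{-1}\otimes y_{-1})\,x_{0}\otimes y_{0}.
\end{gathered}\label{eq:J}
\end{equation}

\begin{claim}\label{cl:tannaka}
\textbf{Reconstruction.} See \cite{Ul,Sch-Tan} and \cite[Section 9.4]{Ma2}. Let $\mathcal{U}$ be an essentially small category and let $P:\mathcal{U}\rightarrow\M_{f}$ be a functor. The coalgebra $B=\mathrm{coend}(P)$ coacts naturally on the spaces $P(x)$. For every space $Z$ and every $n\geq1$, these coactions identify the linear maps $B^{\otimes n}\rightarrow Z$ with the natural transformations
\begin{equation*}
P(x_{1})\otimes\cdots\otimes P(x_{n})\longrightarrow Z\otimes P(x_{1})\otimes\cdots\otimes P(x_{n}).
\end{equation*}
If $\mathcal{U}$ and $P$ are monoidal, then $B$ is a bialgebra. If, in addition, every object of $\mathcal{U}$ has a dual, then $B$ is a Hopf algebra. If $\mathcal{U}$ is $\Bbbk$-linear abelian and $P$ is linear, exact and faithful, then $P$ lifts to an equivalence $\mathcal{U}\rightarrow{^{B}\M_{f}}$.
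\end{claim}

In the next lemma, the natural isomorphism is not required to respect tensor products.

\begin{lemma}\label{lem:gauge}
Let $\mathcal{U}$ be an essentially small monoidal category, let $P:\mathcal{U}\rightarrow\M_{f}$ and $Q:\mathcal{U}\rightarrow{^{H}\M_{f}}$ be monoidal functors, and set $B:=\mathrm{coend}(P)$. Suppose that there is a natural linear isomorphism $\eta_{x}:P(x)\rightarrow|Q(x)|$. Then there are a gauge transformation $v$ on $B$ and a morphism $\pi:B^{v}\rightarrow H$ such that every $\eta_{x}:\pi_{\ast}P(x)\rightarrow Q(x)$ is colinear.
\end{lemma}

\begin{proof}
Rescale $\eta$ so that it is the identity of $\Bbbk$ at the unit object. Identify $|Q(x)|$ with $P(x)$ through $\eta$, and $P(x\otimes y)$ with $P(x)\otimes P(y)$ through the constraint of $P$. The coactions of $H$ on the spaces $P(x)$ are natural, so they come from a coalgebra map $\pi:B\rightarrow H$, and $\pi(1)=1_{H}$.

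The constraint of $Q$ is now a natural automorphism of $P(x)\otimes P(y)$. Hence it has the form (\ref{eq:J}) for a convolution invertible $v$. The unit axioms of $Q$ say that $v$ is a gauge transformation. By \ref{cl:tannaka}, the colinearity of the constraint and the associativity axiom of $Q$ read, respectively,
\begin{gather*}
v\ast\pi m_{B}=m_{H}(\pi\otimes\pi)\ast v,\\
\omega^{-1}\pi^{\otimes3}\ast(\varepsilon\otimes v)\ast v(B\otimes m_{B})=(v\otimes\varepsilon)\ast v(m_{B}\otimes B).
\end{gather*}
Thus $\pi:B^{v}\rightarrow H$ is multiplicative and $\omega\pi^{\otimes3}=\partial v$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $C,C^{\prime}$ be coalgebras and let $\Phi,\Psi:{^{C}\M_{f}}\rightarrow{^{C^{\prime}}\M}$ be exact linear functors whose values are injective comodules. Let $L$ run over representatives of the simple $C$-comodules. Then every family of isomorphisms $\Phi(L)\cong\Psi(L)$ extends to a natural isomorphism $\Phi\cong\Psi$.
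\end{lemma}

\begin{proof}
Extend $\Phi$ by directed colimits to an exact functor on ${^{C}\M}$. Let $E_{L}$ be the injective hull of $L$. Since $\Phi(L)$ is injective, the inclusion $\Phi(L)\subseteq\Phi(E_{L})$ has a retraction $r_{L}$. For $X\in{^{C}\M_{f}}$, the dimension of $\Hom(X,E_{L})$ is the multiplicity of $L$ as a composition factor of $X$. So the maps $r_{L}\Phi(f)$, for $f\in\Hom(X,E_{L})$, define a natural transformation
\begin{equation*}
\Phi(X)\longrightarrow\bigoplus_{L}\Hom(X,E_{L})^{\ast}\otimes\Phi(L).
\end{equation*}
Both sides are exact in $X$, and for $X=L$ the map is the identity. By induction on the length of $X$, it is an isomorphism. The same holds for $\Psi$, and the given family identifies the two right-hand sides.
\end{proof}

\section{Lifting balanced comodules}\label{sec:lift}

The aim of this section is Proposition \ref{pro:lift}. We construct two monoidal functors on a category of words, and then an isomorphism between them to which Lemma \ref{lem:gauge} applies.

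\begin{definition}
A comodule $X\in{^{H}\M_{f}}$ is \emph{balanced} if the iterated duals $X^{(0)}:=X$, $X^{(i+1)}:=(X^{(i)})^{\vee}$ exist and all have the same dimension.
\end{definition}

If $\pi:B^{v}\rightarrow H$ is a morphism and $B$ is a Hopf algebra, then $\pi_{\ast}V$ is balanced for every $V\in{^{B}\M_{f}}$, because monoidal functors preserve duals. We are going to prove the converse.

\begin{claim}\label{cl:words}
\textbf{Words.} Fix a family $(X_{a})_{a\in\Sigma}$ of nonzero balanced comodules. Let $\Gamma$ be the free group on the indices $a$ with $\dim X_{a}=1$. A \emph{letter} is a pair $x=(a,i)$ with $\dim X_{a}\geq2$ and $i\geq0$, and we put $x^{+}:=(a,i+1)$. Let $W$ be the free product of $\Gamma$ with the free monoid on the letters. Each $w\in W$ is uniquely written as
\begin{equation}
w=\gamma_{0}x_{1}\gamma_{1}\cdots x_{n}\gamma_{n}\label{eq:word}
\end{equation}
with letters $x_{j}$ and $\gamma_{j}\in\Gamma$. We call $n$ the \emph{length} of $w$.

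Put $Q(a,i):=X_{a}^{(i)}$ for a letter, and $Q(a):=X_{a}$, $Q(a^{-1}):=X_{a}^{\vee}$ for a generator of $\Gamma$. Let $Q(w)$ be the corresponding tensor product along the reduced expression of $w$. When $\dim X_{a}=1$, the maps $\ev$ and $\coev$ of $X_{a}$ are nonzero, hence bijective. Cancelling adjacent factors by $\ev$ and $\coev^{-1}$ therefore gives isomorphisms $Q(w)\otimes Q(w^{\prime})\rightarrow Q(ww^{\prime})$. By (\ref{eq:zigzag}), the two possible cancellations in $aa^{-1}a$ agree, and so do those in $a^{-1}aa^{-1}$. The order of cancellation is thus irrelevant, and $Q$ is a monoidal functor from the discrete category $W$ to ${^{H}\M_{f}}$.

The same construction, applied to the spaces $|X_{a}|$ and their iterated linear duals, gives a monoidal functor $P:W\rightarrow\M_{f}$. Since the $X_{a}$ are balanced,
\begin{equation}
\dim P(w)=\dim Q(w)\qquad\text{for all }w\in W.\label{eq:dim}
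\end{equation}
\end{claim}

\begin{claim}\label{cl:cups}
\textbf{Cups and caps.} Let $F$ be $P$ or $Q$, and let $w$ be as in (\ref{eq:word}). An index $j$ with $1\leq j<n$ and $\gamma_{j}=1$ is a \emph{cup} of $w$ if $x_{j}=x_{j+1}^{+}$, and a \emph{cap} if $x_{j+1}=x_{j}^{+}$. No index is both. In either case let $w_{j}$ be obtained by deleting $x_{j}x_{j+1}$. Coevaluation at a cup and evaluation at a cap give maps
\begin{equation*}
c_{j}:F(w_{j})\rightarrow F(w),\qquad e_{j}:F(w)\rightarrow F(w_{j}).
\end{equation*}
When $|i-j|\geq2$, we write $w_{ij}$ for the result of both deletions and keep the original numbering of the positions. Operations at such $i$ and $j$ commute. In particular, for a cap $i$ and a cup $j$ of $w$,
\begin{equation}
e_{i}c_{j}=
\begin{cases}
c_{j}e_{i}:F(w_{j})\rightarrow F(w_{ij})\rightarrow F(w_{i})&\text{if }|i-j|\geq2,\\
\id&\text{if }|i-j|=1.
\end{cases}\label{eq:ec}
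\end{equation}
In the second case $w_{i}=w_{j}$, and the equality is (\ref{eq:zigzag}).

Let $\mathcal{U}$ be the category with set of objects $W$ whose morphisms $w\rightarrow w^{\prime}$ are those pairs of maps $P(w)\rightarrow P(w^{\prime})$, $Q(w)\rightarrow Q(w^{\prime})$ which are composites of pairs $(c_{j},c_{j})$ and $(e_{j},e_{j})$. It is monoidal under the product of $W$, and $P,Q$ are monoidal functors on $\mathcal{U}$. A letter $x$ has the dual $x^{+}$, and $\gamma\in\Gamma$ has the dual $\gamma^{-1}$. Hence every object of $\mathcal{U}$ has a dual.
\end{claim}

\begin{lemma}\label{lem:cups}
For $F\in\{P,Q\}$ and $w\in W$, the complexes
\begin{gather}
\bigoplus_{\substack{i,j\text{ cups}\\ i\leq j-2}}F(w_{ij})\longrightarrow\bigoplus_{j\text{ cup}}F(w_{j})\overset{(c_{j})}{\longrightarrow}F(w),\label{eq:L}\\
F(w)\overset{(e_{j})}{\longrightarrow}\bigoplus_{j\text{ cap}}F(w_{j})\longrightarrow\bigoplus_{\substack{i,j\text{ caps}\\ i\leq j-2}}F(w_{ij})\label{eq:M}
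\end{gather}
are exact in the middle. The unlabelled maps express the relations $c_{i}c_{j}=c_{j}c_{i}$ and $e_{i}e_{j}=e_{j}e_{i}$.
\end{lemma}

\begin{proof}
Let $N(w)$ be the quotient of $F(w)$ by the images of all the $c_{j}$. For a letter $y$ and $t\in W$, let
\begin{equation*}
p_{y,t}:F(y)\otimes N(t)\rightarrow N(yt)
\end{equation*}
be the canonical surjection, and let $\kappa_{y,t}:N(t)\rightarrow F(y^{+})\otimes N(yt)$ correspond to it under (\ref{eq:adj}). We claim that
\begin{equation}
\dim p_{y,t}(F(y)\otimes K)\geq\dim K\qquad\text{for every subobject }K\subseteq N(t).\label{eq:expand}
\end{equation}
We argue by induction on the length of $t$. If $1$ is not a cup of $yt$, then $p_{y,t}$ is bijective and the claim is clear. Otherwise $t=zr$ for a letter $z$ with $y=z^{+}$, and the kernel of $p_{y,t}$ is the image of $\kappa_{z,r}$. Put
\begin{equation*}
K^{\prime}:=\kappa_{z,r}^{-1}(F(y)\otimes K)\subseteq N(r).
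\end{equation*}
Since $p_{z,r}=(\ev\otimes N(t))(F(z)\otimes\kappa_{z,r})$, we have $p_{z,r}(F(z)\otimes K^{\prime})\subseteq K$. The induction hypothesis gives $\dim K^{\prime}\leq\dim K$. As $\dim F(y)\geq2$, we get
\begin{equation*}
\dim p_{y,t}(F(y)\otimes K)=\dim F(y)\dim K-\dim\kappa_{z,r}(K^{\prime})\geq\dim K.
\end{equation*}
This proves (\ref{eq:expand}). For $K=\ker\kappa_{y,t}$ the left-hand side of (\ref{eq:expand}) vanishes, so every $\kappa_{y,t}$ is injective.

We now prove the exactness of (\ref{eq:L}) by induction on the length of $w$. There is nothing to prove in length zero. Since the tensor product is exact, we may suppose that $\gamma_{0}=1$, and write $w=x_{1}t$. If $1$ is not a cup, the complex for $w$ is $F(x_{1})$ tensored with the complex for $t$, so it is exact.

Otherwise $w=z^{+}zr$. Let $(f_{j})$ satisfy $\sum_{j}c_{j}f_{j}=0$. The projection onto $F(z^{+})\otimes N(zr)$ kills the terms with $j\geq2$, so $\kappa_{z,r}$ kills the class of $f_{1}$ in $N(r)$. This class is therefore zero, that is, $f_{1}$ lies in the sum of the images of the $F(w_{1j})$ over the cups $j\geq3$. Modifying $(f_{j})$ by an element of the image of the first map, we may assume that $f_{1}=0$. Then $(f_{j})$ belongs to $F(z^{+})$ tensored with the complex for $zr$, which is exact by induction.

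This diagram chase is valid in any abelian monoidal category with exact tensor product and with an additive, multiplicative dimension that is positive on nonzero objects. It thus applies to the opposite category of $\M_{f}$ or ${^{H}\M_{f}}$, with the reversed tensor product. There $F(x^{+})$ is still a dual of $F(x)$, with $\ev$ and $\coev$ exchanged, and (\ref{eq:L}) for the reversed word is (\ref{eq:M}).
\end{proof}

The induction in the next proof is the usual one for diagrams on a Reedy category; compare \cite[Chapter 15]{Hi}.

\begin{proposition}\label{pro:lift}
Let $H$ be a dual quasi-bialgebra and let $(X_{a})_{a\in\Sigma}$ be a family of balanced $H$-comodules. Then there are a Hopf algebra $A$, a gauge transformation $v$ on $A$, a morphism $\pi:A^{v}\rightarrow H$ and $A$-comodules $V_{a}$ such that $\pi_{\ast}V_{a}\cong X_{a}$ for all $a\in\Sigma$.
\end{proposition}

\begin{proof}
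We may discard the zero comodules. Consider $\mathcal{U},P,Q$ as in \ref{cl:cups}. By \ref{cl:tannaka}, $A:=\mathrm{coend}(P)$ is a Hopf algebra. In view of Lemma \ref{lem:gauge}, it suffices to construct linear isomorphisms $\eta_{w}:P(w)\rightarrow|Q(w)|$ which commute with all the $c_{j}$ and $e_{j}$.

Choose them arbitrarily in length zero. Suppose that they have been constructed in lengths less than $n$, and let $w$ have length $n$. For $F=P,Q$, let $\Lambda_{F}$ be the cokernel of the first map in (\ref{eq:L}) and let $M_{F}$ be the kernel of the second map in (\ref{eq:M}). By Lemma \ref{lem:cups}, we have an injection followed by a surjection
\begin{equation}
\Lambda_{F}\hookrightarrow F(w)\twoheadrightarrow M_{F}.\label{eq:factor}
\end{equation}
The spaces $\Lambda_{F}$ and $M_{F}$ are defined by shorter words and the maps $c_{j},e_{j}$ between them. By (\ref{eq:ec}), so is the composite $\tau_{F}:\Lambda_{F}\rightarrow M_{F}$. Hence $\eta$ induces isomorphisms $\Lambda_{P}\cong\Lambda_{Q}$ and $M_{P}\cong M_{Q}$ which carry $\tau_{P}$ to $\tau_{Q}$. Identify the two composites with a single map $\tau:\Lambda\rightarrow M$, and fix a complement $M^{\prime}$ of $\tau(\Lambda)$ in $M$.

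By (\ref{eq:factor}), there are decompositions of vector spaces
\begin{equation*}
F(w)=\Lambda\oplus U_{F}^{\prime}\oplus U_{F}^{\prime\prime},
\end{equation*}
where $U_{F}^{\prime}$ maps bijectively onto $M^{\prime}$ and $U_{F}^{\prime\prime}$ maps to zero in $M$. By (\ref{eq:dim}), $\dim U_{P}^{\prime\prime}=\dim U_{Q}^{\prime\prime}$. Define $\eta_{w}$ as the identity on $\Lambda$, the composite $U_{P}^{\prime}\cong M^{\prime}\cong U_{Q}^{\prime}$ on the second summand, and any isomorphism on the third. Then $\eta_{w}$ commutes with the maps $c_{j}$ ending at $w$ and the maps $e_{j}$ starting at $w$. This completes the induction.
\end{proof}

\section{The notion of split presentation}

We now prove Theorem \ref{teo:main}, which identifies dual quasi-Hopf algebras with the dual quasi-bialgebras having a split presentation in the following sense.

\begin{definition}
A \emph{presentation} of a dual quasi-bialgebra $H$ is a triple $(B,v,\pi)$, where $B$ is a Hopf algebra, $v$ is a gauge transformation on $B$ and $\pi:B^{v}\rightarrow H$ is a surjective morphism. It is \emph{split} if there is a coalgebra map $\sigma:H\rightarrow B$ with $\pi\sigma=\id_{H}$.
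\end{definition}

Proposition \ref{pro:lift} lifts comodules, but not the maps between them. A section $\sigma$ amounts to a functorial lifting, and to obtain one we modify the Hopf algebra.

\begin{proposition}\label{pro:extend}
Let $H$ be a dual quasi-bialgebra with a preantipode. Let $A$ be a Hopf algebra with a gauge transformation $v$, and let $\pi:A^{v}\rightarrow H$ be a morphism such that every simple $H$-comodule is isomorphic to $\pi_{\ast}V$ for some $A$-comodule $V$. Then $H$ has a split presentation $(B,v^{\prime},\pi^{\prime})$. Moreover, there is a Hopf algebra map $A\rightarrow B$ which sends the coradical of $A$ onto that of $B$.
\end{proposition}

\begin{proof}
Write $T:=\pi_{\ast}$, regard $A$ and $H$ as comodules over themselves, and put
\begin{equation*}
R:=H\otimes T(A)\in{^{H}\M}.
\end{equation*}
For $Y\in{^{H}\M_{f}}$, the functor $\Hom(-,H\otimes Y)\cong\Hom(-\otimes Y^{\vee},H)$ is exact, so $H\otimes Y$ is injective. Since ${^{H}\M}$ is locally noetherian, directed unions of injective comodules are injective. Hence $H\otimes Y$ is injective for every comodule $Y$. In particular, so is $R\otimes Y$.

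\emph{Step 1: a category of triples.} Let $\mathcal{T}$ be the category of triples $(X,V,\varphi)$, where $X\in{^{H}\M_{f}}$, $V\in\M_{f}$ and $\varphi:R\otimes X\rightarrow R\otimes V$ is a colinear isomorphism. A morphism is a pair, consisting of a colinear map and a linear map, which commutes with the maps $\varphi$. Since $R\otimes-$ is exact, $\mathcal{T}$ is abelian, with kernels and cokernels computed componentwise. The projections
\begin{equation*}
Q(X,V,\varphi):=X,\qquad P(X,V,\varphi):=V
\end{equation*}
are exact. They are faithful, because $X=0$ if and only if $V=0$.

For $\xi\in V^{\ast}$ put $\varphi_{\xi}:=(R\otimes\xi)\varphi:R\otimes X\rightarrow R$. Define the tensor product of $(X,V,\varphi)$ and $(X^{\prime},V^{\prime},\varphi^{\prime})$ to be $(X\otimes X^{\prime},V\otimes V^{\prime},\varphi^{\prime\prime})$, where
\begin{equation}
\varphi_{\xi\otimes\xi^{\prime}}^{\prime\prime}:=\varphi_{\xi^{\prime}}^{\prime}\circ(\varphi_{\xi}\otimes X^{\prime}).\label{eq:prod}
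\end{equation}
Up to flips with trivial comodules, $\varphi^{\prime\prime}$ is the composite of $\varphi\otimes X^{\prime}$ and $\varphi^{\prime}\otimes V$, so it is bijective. The rule (\ref{eq:prod}) is associative and has the unit $(\Bbbk,\Bbbk,\id)$. Thus $\mathcal{T}$ is monoidal, its tensor product is exact, and $P,Q$ are monoidal functors.

\emph{Step 2: $A$-comodules as triples.} For $V\in{^{A}\M_{f}}$, the map
\begin{equation*}
\theta:A\otimes V\rightarrow A\otimes|V|,\qquad a\otimes x\mapsto ax_{-1}\otimes x_{0},
\end{equation*}
is colinear, with inverse $a\otimes x\mapsto aS_{A}(x_{-1})\otimes x_{0}$. It is natural in $V$, and $\theta_{\xi\otimes\xi^{\prime}}=\theta_{\xi^{\prime}}(\theta_{\xi}\otimes V^{\prime})$. Put $\psi_{V}:=T(\theta)J:T(A)\otimes T(V)\rightarrow T(A)\otimes|V|$. Since $T$ is monoidal,
\begin{equation*}
\Theta(V):=(T(V),|V|,H\otimes\psi_{V})
\end{equation*}
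defines an exact monoidal functor $\Theta:{^{A}\M_{f}}\rightarrow\mathcal{T}$, with constraint $(J,\id)$.

We claim that every subobject of $\Theta(V)$ comes from an $A$-subcomodule of $V$. A subobject gives subspaces $X^{\prime},V^{\prime}\subseteq|V|$ with $\psi_{V}(A\otimes X^{\prime})=A\otimes V^{\prime}$. Let $V^{\prime\prime}$ be the $A$-subcomodule generated by $X^{\prime}$. Since $\psi_{V}(1\otimes x)=x_{-1}\otimes x_{0}$, we have $V^{\prime\prime}\subseteq V^{\prime}$. By the naturality of $\psi$,
\begin{equation*}
A\otimes V^{\prime}=\psi_{V}(A\otimes X^{\prime})\subseteq\psi_{V}(A\otimes V^{\prime\prime})=A\otimes V^{\prime\prime}\subseteq A\otimes V^{\prime}.
\end{equation*}
Hence $X^{\prime}=V^{\prime\prime}=V^{\prime}$, which proves the claim. In particular, $\Theta$ preserves simple objects.

\emph{Step 3: the Hopf algebra $B$.} Let $\mathcal{D}\subseteq\mathcal{T}$ be the full subcategory of triples all of whose composition factors have the form $\Theta(V)$, with $V$ simple. It is abelian. It is closed under tensor products, because $\Theta$ is monoidal and exact and the tensor product is exact. By \ref{cl:tannaka}, $P$ identifies $\mathcal{D}$ with ${^{B}\M_{f}}$ for the bialgebra $B:=\mathrm{coend}(P|_{\mathcal{D}})$. Under this identification, $\Theta$ is corestriction along a bialgebra map $f:A\rightarrow B$.

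By construction, the simple subcoalgebras of $B$ are the matrix coalgebras with bases $(f(u_{ij}))$, where $(u_{ij})$ is the matrix of coefficients of a simple $A$-comodule. Thus $f$ maps the coradical onto the coradical. Moreover $(f(u_{ij}))$ is an invertible matrix over $B$, since $(u_{ij})$ is invertible over $A$. So the restriction of $\id_{B}$ to the coradical is convolution invertible. A linear map from a coalgebra to an algebra is convolution invertible as soon as its restriction to the coradical is \cite[Lemma 14]{Ta}. Therefore $B$ is a Hopf algebra.

The exact functors $P$ and $|Q|$ agree on the simple objects of $\mathcal{D}$. By Lemma \ref{lem:exact}, with $C=B$ and $C^{\prime}=\Bbbk$, they are isomorphic on $\mathcal{D}$. Lemma \ref{lem:gauge} now gives a gauge transformation $v^{\prime}$ and a morphism $\pi^{\prime}:B^{v^{\prime}}\rightarrow H$ with $\pi_{\ast}^{\prime}\cong Q$.

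\emph{Step 4: the section.} For each representative $L$ of the simple $H$-comodules, choose an isomorphism $L\cong T(V_{L})$. It transports $H\otimes\psi_{V_{L}}$ to an isomorphism $\varphi_{L}:R\otimes L\rightarrow R\otimes|L|$. The functors $X\mapsto R\otimes X$ and $X\mapsto R\otimes|X|$ are exact and have injective values. By Lemma \ref{lem:exact}, the $\varphi_{L}$ extend to a natural isomorphism $\varphi_{X}:R\otimes X\rightarrow R\otimes|X|$ on ${^{H}\M_{f}}$. We obtain an exact functor
\begin{equation*}
E:{^{H}\M_{f}}\rightarrow\mathcal{T},\qquad E(X):=(X,|X|,\varphi_{X}).
\end{equation*}
It takes values in $\mathcal{D}$, because $E(L)\cong\Theta(V_{L})$. Since $PE$ is the forgetful functor, $E$ is corestriction along a coalgebra map $\sigma_{0}:H\rightarrow B$.

Now $(\pi^{\prime}\sigma_{0})_{\ast}\cong QE=\id$. On underlying spaces this isomorphism is an automorphism of the forgetful functor, hence of the form $x\mapsto\chi(x_{-1})x_{0}$ for an invertible $\chi\in H^{\ast}$. Its colinearity says that $\pi^{\prime}\sigma_{0}=\chi\ast\id_{H}\ast\chi^{-1}$, which is a coalgebra automorphism. Then $\sigma:=\sigma_{0}(\pi^{\prime}\sigma_{0})^{-1}$ is the required section.
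\end{proof}

For a coalgebra $C$, let $\iota:C\rightarrow\mathfrak{F}(C)$ be the free Hopf algebra on $C$ \cite{Ta}. Every coalgebra map from $C$ to a Hopf algebra factors through $\iota$ by a unique Hopf algebra map. We can now assemble the main theorem. The equivalence of its first two conditions is essentially the known reconstruction result \cite{Ma1,Sa}, and the new assertion is that they imply the last two.

\begin{theorem}\label{teo:main}
Let $H$ be a dual quasi-bialgebra over an algebraically closed field. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ has an antipode.
\item[$(ii)$] $H$ has a preantipode, and $\dim L^{\vee}=\dim L$ for every simple comodule $L$.
\item[$(iii)$] $H$ has a split presentation.
\item[$(iv)$] There are a gauge transformation $v$ on $\mathfrak{F}(H)$ and a morphism $\pi:\mathfrak{F}(H)^{v}\rightarrow H$ such that $\pi\iota=\id_{H}$.
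\end{enumerate}
For any split presentation $(B,v,\pi)$ with section $\sigma$, we have
\begin{equation}
m_{H}=\pi\circ(v\ast m_{B}\ast v^{-1})\circ\sigma^{\otimes2},\qquad\omega=\partial v\circ\sigma^{\otimes3},\label{eq:formulas}
\end{equation}
and $(\pi S_{B}\sigma,\alpha_{v}\sigma,\beta_{v}\sigma)$ is an antipode of $H$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ This is \ref{cl:known}(b).

$(ii)\Rightarrow(iii)$ By \ref{cl:known}(a), duals exist and duality is exact. So $\dim X^{\vee}=\dim X$ for all $X\in{^{H}\M_{f}}$, and every such $X$ is balanced. Apply Proposition \ref{pro:lift} to the simple comodules, and then Proposition \ref{pro:extend}.

$(iii)\Rightarrow(iv)$ Let $(B,v,\pi)$ be a presentation with section $\sigma$, and let $g:\mathfrak{F}(H)\rightarrow B$ be the Hopf algebra map with $g\iota=\sigma$. Then $v(g\otimes g)$ and $\pi g$ have the required properties.

$(iv)\Rightarrow(iii)$ The map $\iota$ is a section.

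$(iii)\Rightarrow(i)$ The equalities (\ref{eq:formulas}) hold because $\pi$ is a morphism and $\pi\sigma=\id_{H}$. The map $\pi S_{B}\sigma$ is a coalgebra antimorphism. Write the identities (\ref{eq:antipode}) of $B^{v}$ at the element $\sigma(h)$, apply $\pi$ to the first two, and use $\partial v=\omega\pi^{\otimes3}$ in the last two. Since $\sigma$ is a coalgebra map, the results are the identities (\ref{eq:antipode}) for $(\pi S_{B}\sigma,\alpha_{v}\sigma,\beta_{v}\sigma)$ at $h$.
\end{proof}

\begin{corollary}\label{coro:pointed}
Let $H$ be a pointed dual quasi-bialgebra with a preantipode, and let $G$ be its set of grouplike elements. Then $H$ has a split presentation $(B,v,\pi)$ with $B$ pointed. One can choose $B$ with finitely many grouplike elements if $G$ is finite, and connected if $H$ is connected.
\end{corollary}

\begin{proof}
By quasi-associativity, $G$ is a monoid. For $g\in G$ the map $\ev:\Bbbk g\otimes(\Bbbk g)^{\vee}\rightarrow\Bbbk$ is nonzero, so $gg^{\prime}=1_{H}$ for some composition factor $\Bbbk g^{\prime}$ of $(\Bbbk g)^{\vee}$. Hence $G$ is a group, and $\omega$ restricts to a normalized $3$-cocycle on it.

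Choose a group epimorphism $\Gamma\rightarrow G$ along which this cocycle becomes the coboundary of a normalized $2$-cochain $v$. A free group will do. If $G=1$, take $\Gamma=1$. If $G$ has finite order $n$, then $\Gamma$ can be taken finite, by the following standard argument. The class of $\omega$ is killed by $n$, so it comes from $\mathrm{H}^{3}(G,\mu_{n}(\Bbbk))$. A free profinite group mapping onto $G$ has cohomological dimension at most one, so the class vanishes on one of its finite quotients lying over $G$.

Now apply Proposition \ref{pro:extend} to $(\Bbbk\Gamma)^{v}\rightarrow\Bbbk G\subseteq H$. The coradical of $B$ is a quotient of $\Bbbk\Gamma$.
\end{proof}

For a subcoalgebra $C\subseteq H$ put $C^{1}:=C$ and $C^{n+1}:=C^{n}C$. We say that $H$ has \emph{subexponential growth} if $\limsup_{n}(\dim C^{n})^{1/n}\leq1$ for every finite-dimensional $C$. The next result extends the finite-dimensional case, due to Schauenburg \cite[Theorem 3.1]{Sch-Two}; see also \cite[Remark 3.12]{AP}.

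\begin{corollary}\label{coro:growth}
A dual quasi-bialgebra of subexponential growth has a preantipode if and only if it has an antipode, if and only if it has a split presentation.
\end{corollary}

\begin{proof}
By Theorem \ref{teo:main}, it suffices to show that duals preserve dimension when a preantipode exists. Let $Y\in{^{H}\M_{f}}$, and let $C_{Y}$ and $D_{Y}$ be the coefficient coalgebras of $Y$ and $Y^{\vee}$. Left $D_{Y}$-comodules are right $D_{Y}^{\ast}$-modules, so we may regard $D_{Y}^{\ast}$ as a comodule. By (\ref{eq:adj}),
\begin{align*}
\dim Y&=\dim\Hom(Y,C_{Y})=\dim\Hom(\Bbbk,Y^{\vee}\otimes C_{Y})\leq\dim Y^{\vee}\dim C_{Y},\\
\dim Y^{\vee}&=\dim\Hom(D_{Y}^{\ast},Y^{\vee})=\dim\Hom(Y\otimes D_{Y}^{\ast},\Bbbk)\leq\dim Y\dim D_{Y}.
\end{align*}
Take $Y=X^{\otimes n}$ with $X\neq0$. Then $C_{Y}=C_{X}^{n}$ and $D_{Y}=D_{X}^{n}$, so
\begin{equation*}
\frac{1}{\dim C_{X}^{n}}\leq\left(\frac{\dim X^{\vee}}{\dim X}\right)^{n}\leq\dim D_{X}^{n}.
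\end{equation*}
Taking $n$-th roots and letting $n$ grow, we obtain $\dim X^{\vee}=\dim X$.
\end{proof}

Without the section, many more dual quasi-bialgebras are reached.

\begin{theorem}\label{teo:nonsplit}
A dual quasi-bialgebra $H$ has a presentation if and only if every finite-dimensional comodule is a subquotient of a balanced one. This is the case whenever $H$ has a preantipode and ${^{H}\M_{f}}$ is semisimple, braided or pivotal.
\end{theorem}

\begin{proof}
Let $(B,v,\pi)$ be a presentation. A finite-dimensional comodule embeds in some $H^{\oplus n}$, which is a quotient of $\pi_{\ast}(B^{\oplus n})$. It is therefore a subquotient of $\pi_{\ast}V$ for a finite-dimensional $V$, and $\pi_{\ast}V$ is balanced. Conversely, apply Proposition \ref{pro:lift} to representatives of all balanced comodules. The image of $\pi$ contains their coefficient coalgebras, hence those of their subquotients, so it is all of $H$.

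For the last assertion it is enough to have $X^{\vee\vee}\cong X$ for all $X$, because then $X\oplus X^{\vee}$ is isomorphic to its dual and so is balanced. In the pivotal case this holds by definition. In the braided case the braiding exhibits $X$ as a dual of $X^{\vee}$. In the semisimple case let $X$ be simple. As $\Hom(\Bbbk,X^{\vee}\otimes X)$ is one-dimensional, $\coev$ lands in $Y\otimes X$ for a simple summand $Y$ of $X^{\vee}$, and (\ref{eq:zigzag}) forces $X^{\vee}=Y$. So $X^{\vee}$ and $X^{\vee\vee}$ are simple. By semisimplicity, $\Hom(X,X^{\vee\vee})\cong\Hom(X^{\vee}\otimes X,\Bbbk)\neq0$, whence $X^{\vee\vee}\cong X$.
\end{proof}

\begin{remark}
Let $H$ be a finite-dimensional dual quasi-Hopf algebra. Theorem \ref{teo:main} presents $H$ by a Hopf algebra which is generated, as a Hopf algebra, by a subcoalgebra of dimension $\dim H$. It does not produce a finite-dimensional Hopf algebra, as \cite{AG,HLYY} do in the cases they treat. We do not know whether one always exists.
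\end{remark}

\begin{example}\label{ex:sl3}
The section cannot be omitted from Theorem \ref{teo:main}. Let $\Bbbk=\mathbb{C}$, and let $\mathcal{C}$ be the category of finite-dimensional rational representations of $\mathrm{SL}_{3}$. The polynomial $t^{3}-5t^{2}+6t-1$ has three positive roots with product $1$. Let $g\in\mathrm{SL}_{3}$ be the diagonal matrix with these entries, and let $d(X)$ be the trace of $g$ on $X\in\mathcal{C}$. For the standard representation $V$ we have $d(V)=5$ and $d(V^{\vee})=6$. The classes of $V$ and $V^{\vee}$ generate the representation ring, so $d$ takes integer values. It is positive on nonzero objects, because $g$ acts with positive eigenvalues.

Since $\mathcal{C}$ is semisimple and $d$ is additive and multiplicative, there is an exact faithful linear functor $P:\mathcal{C}\rightarrow\M_{f}$ with $\dim P(X)=d(X)$, together with natural isomorphisms $P(X)\otimes P(Y)\cong P(X\otimes Y)$ compatible with the unit. By Majid's reconstruction theorem \cite{Ma1}, $H:=\mathrm{coend}(P)$ is a dual quasi-bialgebra and ${^{H}\M_{f}}$ is monoidally equivalent to $\mathcal{C}$. Thus $H$ has a preantipode and, by Theorem \ref{teo:nonsplit}, a presentation. Since $5\neq6$, it has no antipode and no presentation of it splits.
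\end{example}

\begin{example}\label{ex:group}
Let $H=\Bbbk G$, with reassociator a normalized $3$-cocycle $\omega$ on the group $G$. Then $\mathfrak{F}(H)=\Bbbk\Gamma$, where $\Gamma$ is the free group on symbols $[g]$ for $g\in G$, and Theorem \ref{teo:main}$(iv)$ is the fact with which we began. The antipode it provides is
\begin{equation*}
s(g)=g^{-1},\qquad\alpha(g)=v([g]^{-1},[g])^{-1},\qquad\beta(g)=v([g],[g]^{-1}).
\end{equation*}
Hence
\begin{equation*}
\alpha(g)\beta(g)=\partial v([g],[g]^{-1},[g])^{-1}=\omega(g,g^{-1},g)^{-1},
\end{equation*}
and $\beta\ast s\ast\alpha$ is the preantipode computed in \cite[Example 3.14]{AP}.
\end{example}

\end{document}
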